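\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mtwo}{\mathbf{\Lambda}}
\DeclareMathOperator{\Leb}{Leb}

\title{Invisibility via parallel mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy and Kulczycki proved that finitely many mirrors can be placed in the unit disc so that most light rays crossing the disc hit a mirror and yet escape in their original direction, with an arbitrarily small shift. We give a short, self-contained proof. Our mirrors are all parallel, and they are given by an explicit formula with one parameter.

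We also give a short proof of their second theorem, on a mirror which redirects a parallel beam but casts a very small shadow in most other directions.
\end{abstract}

\maketitle

\section{Introduction and the main result}\label{intro}

We will give a simple proof of the theorem of Burdzy and Kulczycki \cite{BK} on invisibility via reflecting coating. The theorem provides a finite family of line segments in the unit disc with two seemingly conflicting properties. If the segments absorb light, they are nearly as opaque as the disc. If they reflect light, they are nearly invisible.

Exact invisibility is much more rigid. A body with a mirror surface can be invisible in several directions \cite{Pla15}, but not in all of them \cite{PR}. The only earlier proof of the approximate result that we know is the original one. It extracts from the proof of Falconer's digital sundial theorem \cite{Fal} a block of parallel mirrors which is opaque in a narrow range of directions. Thin rows of such blocks are arranged in a star, and rays are followed into, through and out of each row.

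We owe to \cite{BK} the idea of combining parallel mirrors that are opaque only in selected directions with the invariance of the measure on light rays. Our new observation is that the range of directions need not be narrow. We will use a set of vertical mirrors which meets nearly all lines of negative slope and very few lines of positive slope. A vertical mirror changes the sign of the slope, so a ray reflected an odd number of times must arrive or depart along one of those few lines. Hence such rays are rare. Applied at every height, this one estimate controls both the direction and the shift of the escaping ray, and the star becomes unnecessary.

The positions of our mirrors come from a sum of sawtooth functions. This function, and the estimate in Lemma \ref{comb} (ii), are adapted from Bishop's construction of a Besicovitch set (\cite{Bis}; see also \cite[Ch.~9]{BP}), which is related to earlier work of Sawyer \cite{Saw}. Geometrically, it is an iterated Venetian blind; see \cite{CMT} for an account of that technique. None of these results will be assumed.

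We will use the notation of \cite{BK}. We identify $\R^2$ with $\C$, and write $D$ for the closed unit disc, $\Leb$ for length, and $\Pi_\alpha$ for the orthogonal projection on the line $e^{i\alpha}\R$. A \emph{directed line} is a pair $(\bv,\bw)=(e^{i\theta},rie^{i\theta})$ with $\theta\in[0,2\pi)$ and $r\in\R$. It stands for the line $L_{\bv,\bw}=\{t\bv+\bw:t\in\R\}$, traversed in the direction $\bv$. The measure $d\mtwo=d\theta\,dr$ on directed lines is invariant under all isometries of the plane. The set $\calV$ of directed lines with $\bw\in D$ has measure $4\pi$.

Let $F$ be a finite union of line segments, regarded as two-sided mirrors. We write $\calT_F(\bv,\bw)=(\bv_1,\bw_1)$ if the light ray arriving from infinity along $(\bv,\bw)$ escapes along $(\bv_1,\bw_1)$ after finitely many specular reflections. We leave $\calT_F$ undefined if the ray hits an endpoint of a mirror or a point common to two mirrors.

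Our main result is \cite[Thm.~1.1]{BK}, with the added conclusion that the mirrors are parallel.

\begin{theorem}\label{main}(Invisibility via parallel mirrors)
Let $\eps>0$. There are a finite union $F\subset D$ of disjoint vertical line segments and a set $\calA\subset\calV$ with $\mtwo(\calV\setminus\calA)\le\eps$ such that every $(\bv,\bw)\in\calA$ has the following properties.
\begin{enumerate}[(i)]
\item $L_{\bv,\bw}\cap F\neq\emptyset$.
\item $\calT_F(\bv,\bw)=(\bv,\bw_1)$, where $|\bw-\bw_1|\le\eps$.
\end{enumerate}
\end{theorem}

Problem 1.2 of \cite{BK} asks whether one can have $\bw_1=\bw$. The answer is negative; see Remark \ref{exact}.

We will also reprove the other result of that paper, \cite[Thm.~1.3]{BK}.

\begin{theorem}\label{second}(Invisible mirror)
Let $\theta\in(0,\pi)$ and $\eps>0$. There is a finite union $G$ of line segments such that the following hold.
\begin{enumerate}[(i)]
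\item For all but finitely many $r\in[0,1]$, the ray arriving along $((1,0),(0,r))$ is reflected exactly once, and escapes along $(e^{i\theta},r'ie^{i\theta})$ for some $r'\in[0,1]$.
\item If $\alpha-\pi/2\in[\eps,\theta-\eps]\cup[\theta+\eps,\pi-\eps]$ then $\Leb(\Pi_\alpha G)<\eps$.
\end{enumerate}
\end{theorem}

Section \ref{seccomb} describes our building block, which we call a comb. In Section \ref{seccake} we stack combs to form $F$ and examine its shadow. Section \ref{secrefl} deals with reflections and completes the proof of Theorem \ref{main}. Section \ref{secmirror}, which is independent of the others, contains the proof of Theorem \ref{second}.

\section{The comb}\label{seccomb}

Let $n\ge1$ be an integer and $m=n^2$. We write $x \bmod a$ for the remainder of $x$ in $[0,a)$. For $0\le j\le m$, let
\begin{align*}
f_j(x)=\frac1n\sum_{k=1}^{j}\,(x\bmod 2^{-k}),\qquad \ell_j=\frac{2^{-j}}{n},
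\end{align*}
so that $f_0=0$. Let $h=\ell_m/(2n)$. The \emph{comb} is the union of vertical segments
\begin{align*}
C=\{(x,y): x\in h\Z,\ f_m(x)\le y\le f_m(x)+\ell_m\}.
\end{align*}
Since $0\le f_j-f_{j-1}\le \ell_j=\ell_{j-1}-\ell_j$, the intervals $[f_j(x),f_j(x)+\ell_j]$ decrease as $j$ increases. Hence
\begin{align}\label{band}
f_j(x)\le y\le f_j(x)+\ell_j\qquad\text{for all }(x,y)\in C\text{ and }0\le j\le m.
\end{align}
In particular, $C\subset\R\times[0,1/n]$.

\begin{lemma}\label{comb}
(i) Every line with slope in $[-n,0)$ meets $C$.

(ii) The directed lines of positive slope which meet $C\cap\{|x|<1\}$ form a set of $\mtwo$-measure at most $20/n$.
\end{lemma}

\begin{proof}
(i) Consider the line $y=b-sx$ with $0<s\le n$, and let $g(x)=b-sx-f_m(x)$. When $x$ increases by $h$, each of the $m$ remainders in $f_m$ increases by at most $h$. So $f_m(x+h)\le f_m(x)+nh$, and
\begin{align*}
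g(x)\le g(x+h)+2nh=g(x+h)+\ell_m .
\end{align*}
Since $f_m$ is bounded and $s>0$, there is a largest $x\in h\Z$ with $g(x)\ge0$. For this $x$ we have $0\le g(x)<\ell_m$, so $(x,b-sx)\in C$.

(ii) Let $0<s\le n$ and $j=\lfloor ns\rfloor\le m$. Divide $[-1,1)$ into $2^{j+1}$ half-open intervals of length $2^{-j}$. On each such interval $I$, the function $f_j$ is affine with slope $j/n$, and $|s-j/n|\le1/n$. So $f_j(x)-sx$ varies by at most $\ell_j$ on $I$. By \eqref{band}, the values of $y-sx$ at the points $(x,y)\in C$ with $x\in I$ lie in an interval of length $2\ell_j$. Therefore the intercepts of the lines of slope $s$ which meet $C\cap\{|x|<1\}$ form a set of measure at most $2^{j+1}\cdot2\ell_j=4/n$.

The distance between two parallel lines is at most the difference of their intercepts, so slopes in $(0,n]$ contribute at most $\pi\cdot4/n$ to the $\mtwo$-measure. The directions with slope greater than $n$ have measure $2\arctan(1/n)\le2/n$, and $C\cap\{|x|<1\}$ has diameter less than $3$. So they contribute at most $6/n$. Finally, $4\pi+6<20$.
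\end{proof}

\section{The layer cake}\label{seccake}

Our construction has one parameter, an integer $N\ge3$. Let $C$ be the comb with $n=N^2$, and let $y_k=k/N$. We will put a copy of $C$ in each of the $2N$ strips $\{y_k<y<y_{k+1}\}$, $-N\le k<N$, reversing every other copy. More precisely, let
\begin{align*}
C_k=\bigl\{\bigl((-1)^kx,\ y+y_k+1/n\bigr):(x,y)\in C\bigr\}.
\end{align*}
This set lies in the $k$-th strip because $2/n<1/N$. Let $F_k$ be $C_k\cap D$ with its isolated points, if any, removed, and let
\begin{align*}
F=\bigcup_{-N\le k<N}F_k .
\end{align*}
The set $F\subset D$ is a finite union of disjoint vertical segments, all with abscissas in $h\Z\cap(-1,1)$.

\subsection{The shadow}

Let $\calE_k$ be the set of directed lines which meet $F_k$ and whose slope has the sign $(-1)^k$. By Lemma \ref{comb} (ii),
\begin{align}\label{few}
\mtwo(\calE_k)\le20/N^2 .
\end{align}
Thus a single layer is nearly transparent to half of the directions. The whole stack, however, is nearly opaque.

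\begin{lemma}\label{shadow}
We have $\mtwo(\{(\bv,\bw)\in\calV: L_{\bv,\bw}\cap F=\emptyset\})\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Consider the lines whose slope satisfies $0<|s|\le N^2$ and whose chord in $D$ has vertical extent at least $3/N$. As $N\to\infty$, these families increase to all of $\calV$ except for the vertical, horizontal and tangent lines, which form a null set. The chord of such a line completely crosses two adjacent strips. By Lemma \ref{comb} (i), it meets the comb in the even strip if $s<0$, and the comb in the odd strip if $s>0$. So it meets $F$, unless it belongs to the null set of lines through the finitely many removed points.
\end{proof}

\section{Reflections in the layers}\label{secrefl}

We will consider rays $\gamma=(\bv,\bw)\in\calV$ that move upward, so that $\bv=e^{i\theta}$ with $0<\theta<\pi$. For rays moving downward the argument is the same, with the strips taken from top to bottom.

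We discard two null sets: the vertical rays, and the rays that hit an endpoint of a mirror. The second set is null because the initial line of such a ray passes through one of countably many points, namely the images of the endpoints under finite compositions of reflections in the mirrors.

A reflection reverses the horizontal component of the velocity and preserves the vertical one. Hence a ray climbs at a constant rate, and its direction is always either $\bv$ or $\bv'=e^{i(\pi-\theta)}$. It moves horizontally by at least $h$ between consecutive reflections, so it has finitely many of them.

\subsection{Invariance of the measure}

For $y\in[-1,1]$, let $\Phi_y(\gamma)$ be the directed line along which the ray $\gamma$ leaves the height $y$. The map $\Phi_y$ is one-to-one, since the ray can be traced backward from that height. Classify the rays according to the sequence of mirrors that they hit up to the height $y$. There are countably many classes. Each is a Borel set, on which $\Phi_y$ acts as a fixed isometry of the plane and so preserves $\mtwo$. The images of the classes are disjoint. Therefore, for every Borel set $\calE$ of directed lines,
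\begin{align}\label{inv}
\mtwo(\Phi_y^{-1}(\calE))\le\mtwo(\calE).
\end{align}
This is a form of the classical invariance of measure in billiards (see \cite[Ch.~3]{Tab}).

Let $\calB_y$ be the set of rays $\gamma=(\bv,\bw)$ for which $\Phi_y(\gamma)$ has direction $\bv'$. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For every $y\in[-1,1]$ we have $\mtwo(\calB_y)\le80/N$.
\end{lemma}

\begin{proof}
Let $y_k\le y\le y_{k+1}$, and suppose that the lines $\Phi_{y_k}(\gamma)$ and $\Phi_y(\gamma)$ have different directions. Then the ray is reflected between these two heights, necessarily in $F_k$. So both lines meet $F_k$, one at the first of these reflections and the other at the last. Their slopes have opposite signs, so one of them belongs to $\calE_k$. By \eqref{inv} and \eqref{few}, the measure of the set of such $\gamma$ is at most $2\mtwo(\calE_k)\le40/N^2$.

Every ray has direction $\bv$ at the height $y_{-N}=-1$. A ray in $\calB_y$ must therefore have different directions at the two ends of one of the intervals $[y_{-N},y_{-N+1}],\dots,[y_{k-1},y_k],[y_k,y]$. There are at most $2N$ of these intervals, and the lemma follows.
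\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau(\gamma)=\Leb(\{y\in[-1,1]:\gamma\in\calB_y\})$ be the total height that the ray gains while moving in the direction $\bv'$. By Lemma \ref{key} and Fubini's theorem, $\int\tau\,d\mtwo\le160/N$. Hence
\begin{align}\label{bad}
\mtwo\bigl(\calB_1\cup\{\tau>\eps/2\}\bigr)\le\frac{80}N+\frac{320}{N\eps}.
\end{align}

Take a ray outside this set. Since it is not in $\calB_1$, it escapes along a line $(\bv,\bw_1)$. Its horizontal displacement per unit of height is $\cot\theta$ in the direction $\bv$ and $-\cot\theta$ in the direction $\bv'$. So the horizontal distance between $L_{\bv,\bw}$ and $L_{\bv,\bw_1}$ is $2\tau|\cot\theta|$, and
\begin{align*}
|\bw-\bw_1|=2\tau|\cot\theta|\sin\theta\le2\tau\le\eps .
\end{align*}

Let $\calA$ be the set of $(\bv,\bw)\in\calV$ that satisfy (i) and (ii). By Lemma \ref{shadow}, \eqref{bad}, and the same bound for downward rays, $\mtwo(\calV\setminus\calA)\le\eps$ when $N$ is large enough.
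\end{proof}

\begin{remark}\label{exact}
The shift cannot be removed. For any finite union $F$ of segments, the directed lines which meet $F$ and satisfy $\calT_F(\bv,\bw)=(\bv,\bw)$ form a null set. This is the case of flat mirrors in a conjecture of Plakhov \cite[Conj.~8.2]{Pla12}. It follows from the standard unfolding argument and may well be known.

Indeed, let $R(t)$ be such a ray, with $R(t)=t\bv+\bw$ for $t$ near $-\infty$. For $t$ near $+\infty$ we have $R(t)=g(t\bv+\bw)$, where $g$ is the composition of the reflections that the ray undergoes. If $g$ were the identity then, for large $t$, the path from $R(-t)$ to $R(t)$ would have length $2t=|R(t)-R(-t)|$. It would be straight, although it contains a reflection. So $g$ is not the identity, and it maps the directed line $(\bv,\bw)$ to itself. Thus $g$ is a translation parallel to this line, or a reflection or glide reflection with this line as its axis. In each case $g$ determines $\pm\bv$. There are countably many possible $g$, hence countably many possible $\bv$.
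\end{remark}

\section{The invisible mirror}\label{secmirror}

This section proves Theorem \ref{second}. The use of permutation patterns and the final compactness argument follow \cite[Sect.~5]{BK}. We replace the inductive construction of permutations given there by a linear congruence.

We will use the linear coordinates $\xi=\langle z,i\rangle$ and $\eta=\langle z,ie^{i\theta}\rangle$ of a point $z$, where $\langle\cdot,\cdot\rangle$ is the scalar product in $\R^2$. Divide the rhombus $\{0\le\xi,\eta\le1\}$ into a $p\times p$ grid of congruent closed cells. A \emph{pattern} of order $p$ is a union $P$ of $p$ cells, one in each row and one in each column. Let $G(P)$ consist of one diagonal of each of these cells, the one on which $\xi+\eta$ is constant.

These diagonals are parallel to $e^{i\theta/2}$, so they turn the direction $(1,0)$ into $e^{i\theta}$. If $r\in[0,1]$ and $pr\notin\Z$, the incoming line $\xi=r$ meets only one cell of $P$. The ray is reflected there and leaves along a line $\eta=r'\in[0,1]$, which meets no other cell of $P$. So $G(P)$ satisfies (i) for every pattern $P$.

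Let $J$ be the compact set of angles $\alpha$ in (ii).

\begin{lemma}\label{one}
For each $\alpha\in J$ there is a pattern $P$ with $\Leb(\Pi_\alpha P)<\eps$.
\end{lemma}

\begin{proof}
Since $e^{i\alpha}$ is parallel to neither $i$ nor $ie^{i\theta}$, we have $\langle z,e^{i\alpha}\rangle=b(s\xi+\eta)$ for some nonzero $b$ and $s$. Let $0<\delta<|s|$. By Dirichlet's approximation theorem there are integers $u$ and $q\ge1$ with $|qs-u|<\delta$. Note that $u\ne0$. Let $p>|u|+q$ be a prime. The cells with lower corners $(\xi,\eta)=(j/p,k/p)$, where
\begin{align*}
0\le j,k<p,\qquad uj+qk\equiv0\pmod p,
\end{align*}
form a pattern $P$, because $u$ and $q$ are invertible modulo $p$.

At these corners, $u\xi+q\eta$ is an integer in a fixed interval of length less than $|u|+q$, so it takes at most $|u|+q$ values. On each cell, $s\xi+\eta$ differs from the value of $(u\xi+q\eta)/q$ at the lower corner by at most $\delta/q+(|s|+1)/p$. Hence
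\begin{align*}
\Leb(\Pi_\alpha P)\le2|b|\,(|u|+q)\Bigl(\frac\delta q+\frac{|s|+1}p\Bigr).
\end{align*}
Since $(|u|+q)/q\le2|s|+1$, this is less than $\eps$ if we take first $\delta$ small and then $p$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
For patterns $P$ and $Q$, with $P$ of order $p$, let $P*Q$ be the pattern obtained by replacing each cell of $P$ with the translate of $Q/p$ that fits the grid in that cell. It is contained in $P$, and it is a union of $p$ translates of $Q/p$. So for every $\alpha$,
\begin{align}\label{prod}
\Leb(\Pi_\alpha(P*Q))\le\min\bigl(\Leb(\Pi_\alpha P),\Leb(\Pi_\alpha Q)\bigr).
\end{align}
For a fixed pattern $P$, the function $\alpha\mapsto\Leb(\Pi_\alpha P)$ is continuous. By Lemma \ref{one} and compactness, there are patterns $P_1,\dots,P_d$ such that each $\alpha\in J$ satisfies $\Leb(\Pi_\alpha P_j)<\eps$ for some $j$. By \eqref{prod}, the set $G=G(P_1*\dots*P_d)$ satisfies (ii).
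\end{proof}

\end{document}
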